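\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=3cm,bottom=3cm,right=3cm,left=3cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A greedy proof of Dousse's generalisation of Roth's theorem\\ and of its application to sum-free subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Dousse's theorem that dense sets of integers contain $d$-configurations, that is, $d$ distinct points together with all their midpoints. The points are chosen one at a time with the help of Parseval's identity, so that neither Gowers norms nor a count of configurations is needed. The exponent $d(d+1)-1$ in Dousse's bound drops to $d-1$. We also reprove her result on sum-free subsets, with $1$ in place of the exponent $1/32772$, without using the Balog--Szemer\'edi--Gowers theorem or Freiman's theorem.
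\end{abstract}

\section{Introduction}

Write $[N]:=\{1,\dots,N\}$ and $\N:=\{0,1,2,\dots\}$. Our starting point is a classical theorem of Roth~\cite{Roth}.

\begin{theorem}
\label{roth}
For every $\alpha>0$ and all large enough $N$, each set $A\subseteq[N]$ with $|A|\geq\alpha N$ contains three distinct numbers in arithmetic progression.
\end{theorem}

Following Dousse~\cite{Dousse}, we call $\{n_i+n_j+a\}_{1\leq i\leq j\leq d}$, where $a,n_1,\dots,n_d\in\N$, a \emph{$d$-configuration}, and we call it \emph{non-trivial} when the $n_i$ are distinct. A set $A\subseteq[N]$ contains a non-trivial $d$-configuration exactly when there are distinct $x_1,\dots,x_d\in A$ with
\begin{equation}
\label{midpoints}
\frac{x_i+x_j}{2}\in A\qquad\text{for all } i<j.
\end{equation}
Indeed, such $x_i$ all have the same parity, and the two descriptions are related by $x_i=2n_i+a$. Theorem~\ref{roth} is thus the case $d=2$ of the main theorem of~\cite{Dousse}, which reads as follows.

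\begin{theorem}
\label{main}
There is an absolute constant $C$ with the following property. If $d\geq1$, $0<\alpha<1$ and
$$N\geq\exp\left(\exp\left((C/\alpha)^{d(d+1)-1}\right)\right),$$
then every $A\subseteq[N]$ with $|A|\geq\alpha N$ contains a non-trivial $d$-configuration.
\end{theorem}

Dousse's proof compares the number of configurations in $A$ with the expected number. It embeds $[N]$ in a cyclic group, bounds the number of trivial configurations, and expands the count into $2^{d(d+1)/2}$ terms. It then shows that the underlying linear forms have complexity $1$, applies the generalised von Neumann theorem of Green and Tao~\cite{GreenTao}, and uses the inverse theorem for the $U^2$-norm. The outcome is a large Fourier coefficient, to which Roth's density increment argument applies. Later proofs obtain much better bounds by longer arguments. Shao~\cite{Shao} showed that $N\geq\exp((2/\alpha)^{O(d^2)})$ suffices, using a local $U^2$-norm on Bohr sets. Beker~\cite{Beker} reached $N\geq\exp((d\log(2/\alpha))^{O(1)})$ using the Kelley--Meka method and a sparse graph counting lemma, and a preprint of Zhi~\cite{Zhi} refines his exponent.

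The purpose of this paper is to prove Theorem~\ref{main} as simply as we can. We do not count configurations. We choose $x_1,x_2,\dots$ in turn, each time keeping only those candidates whose midpoint with the new point lies in $A$. By Parseval's identity, a proportion of about $\alpha$ of the candidates can be kept at each step, unless there is a large Fourier coefficient. This observation replaces everything that precedes the density increment in~\cite{Dousse}. It also gives the better threshold $N\geq d^{\,\exp(12\alpha^{1-d})}$, which for $d=2$ is Roth's own bound up to the constant. The only results that we quote in the proof are Parseval's identity and Dirichlet's approximation theorem.

The ingredients have precedents. Passing repeatedly to a neighbourhood is the standard way to find a clique in a pseudorandom graph, and Lemma~\ref{mixing} is a form of the expander mixing lemma; see the survey~\cite{KS}. Shao~\cite{Shao} already avoids expanding the diagonal conditions $x_i\in A$, and Beker~\cite{Beker} views a configuration as a clique in a graph on $A$, though both go on to count configurations. Lemma~\ref{increment} and the iteration are Roth's argument, which we include in full.

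\medskip

The second part of the paper concerns the application for which Theorem~\ref{main} was designed. A set $B$ is \emph{sum-free with respect to} $A$ if $b+b'\notin A$ for all distinct $b,b'\in B$. Let $\phi(n)$ be the minimum, over sets $A$ of $n$ integers, of the size of the largest such $B\subseteq A$. The problem of estimating $\phi(n)$ is due to Erd\H{o}s and Moser~\cite{Erdos}. Choi~\cite{Choi} and Ruzsa~\cite{Ruzsa} obtained lower bounds of order $\log n$, and Sudakov, Szemer\'edi and Vu~\cite{SSV} proved that $\phi(n)/\log n\to\infty$. By inserting Theorem~\ref{main} into their argument, Dousse showed that
\begin{equation}
\label{doussephi}
\phi(n)\geq\log n\,\bigl(\log^{(3)}n\bigr)^{1/32772-o(1)},
\end{equation}
where $\log^{(i)}$ is the $i$-fold logarithm. Stronger bounds are now known: Shao~\cite{Shao} obtained $\log n\,(\log^{(2)}n)^{1/2-o(1)}$ and Sanders~\cite{Sanders} obtained $(\log n)^{1+c}$ for some $c>0$ (see also~\cite{Beker,Zhi}). In Section~\ref{sumfree} we give a short and complete proof of~\eqref{doussephi} with the exponent $1-o(1)$.

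\section{Proof of Theorem~\ref{main}}

Any positive integer forms a $1$-configuration, so we fix $d\geq2$. We write $e(\theta):=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance from $\theta$ to the nearest integer. For a finitely supported $g:\Z\to\R$ we put $\widehat g(\theta):=\sum_x g(x)e(\theta x)$.

In the next two subsections $A$ is a non-empty subset of $[N]$, and
$$\alpha:=|A|/N,\qquad f:=1_A-\alpha1_{[N]},\qquad M:=\max_{\theta}|\widehat f(\theta)|.$$

\subsection{Obtaining a large Fourier coefficient}

The following lemma provides one step of the greedy construction.

\begin{lemma}
\label{mixing}
Let $B\subseteq[N]$ be a non-empty set whose elements all have the same parity. Then there is $x\in B$ such that $(x+y)/2\in A$ for at least $\alpha|B|-M$ elements $y\in B$.
\end{lemma}

\begin{proof}
The midpoint of any two elements of $B$ lies in $[N]$. Hence, by orthogonality,
$$\#\Bigl\{(x,y)\in B^2:\frac{x+y}{2}\in A\Bigr\}-\alpha|B|^2=\sum_{x,y\in B}f\Bigl(\frac{x+y}{2}\Bigr)=\int_0^1\widehat{1_B}(\theta)^2\,\widehat f(-2\theta)\,d\theta.$$
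By Parseval's identity the integral has modulus at most $M|B|$. Now average over $x\in B$.
\end{proof}

\begin{corollary}
\label{large}
If $A$ contains no non-trivial $d$-configuration, then $M+1\geq\dfrac{\alpha^dN}{2(d-1)}$.
\end{corollary}

\begin{proof}
Suppose that the inequality fails. Let $B_1$ consist of the even or of the odd elements of $A$, chosen so that $|B_1|\geq\alpha N/2$. Given a non-empty $B_i$, let $x_i\in B_i$ be the point supplied by Lemma~\ref{mixing}, and put
$$B_{i+1}:=\{y\in B_i\setminus\{x_i\}:(x_i+y)/2\in A\}.$$
Then $|B_{i+1}|\geq\alpha|B_i|-(M+1)$, so by induction
$$|B_i|\geq\alpha^iN/2-(i-1)(M+1)>0\qquad\text{for } i\leq d.$$
The process therefore yields distinct points $x_1,\dots,x_d\in A$. They satisfy~\eqref{midpoints}, because $x_j\in B_{i+1}$ whenever $i<j$. This is a contradiction.
\end{proof}

\subsection{Obtaining a density increment}

As in Roth's proof, we cut $[N]$ into progressions on which the relevant character is almost constant.

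\begin{lemma}
\label{increment}
For each integer $L\in[N]$ there is an arithmetic progression $P\subseteq[N]$ with $|P|\geq L$ and
$$\frac{|A\cap P|}{|P|}\geq\alpha+\frac{M+1-13L^2}{2N}.$$
\end{lemma}

\begin{proof}
Choose $\theta$ with $|\widehat f(\theta)|=M$. Dirichlet's theorem gives a positive integer $q\leq N/L$ with $\|q\theta\|\leq L/N$. Each residue class modulo $q$ has at least $L$ elements in $[N]$, so $[N]$ can be partitioned into progressions $P$ of common difference $q$ with $L\leq|P|\leq2L-1$. On each $P$, the function $e(\theta x)$ stays within $4\pi L(L-1)/N$ of its first value. As $|f|\leq1$ and $4\pi L(L-1)+1\leq13L^2$, we get
$$M+1\leq\sum_P\Bigl|\sum_{x\in P}f(x)\Bigr|+13L^2.$$
The inner sums add up to $0$, so the sum of their moduli is twice the sum of the positive ones. It is therefore at most $2\delta N$, where $\delta\geq0$ is the largest value of $|A\cap P|/|P|-\alpha$ over the partition.
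\end{proof}

\begin{proposition}
\label{step}
Suppose that $A$ contains no non-trivial $d$-configuration, and that $N\geq L^3$ for some integer $L\geq52d\alpha^{-d}$. Then there is a progression $P\subseteq[N]$ with $|P|\geq L$ on which the density $\beta$ of $A$ satisfies
$$\beta>\alpha\qquad\text{and}\qquad\beta^{1-d}\leq\alpha^{1-d}-\tfrac19.$$
\end{proposition}

\begin{proof}
We have $13L^2/N\leq13/L\leq\alpha^d/(4(d-1))$. Corollary~\ref{large} and Lemma~\ref{increment} thus give a progression with $\beta\geq\alpha+\alpha^d/(8(d-1))$. By Bernoulli's inequality $\beta^{d-1}\geq\alpha^{d-1}(1+\alpha^{d-1}/8)$. Taking reciprocals, we find that
\[\beta^{1-d}\leq\alpha^{1-d}-\frac{1}{8+\alpha^{d-1}}\leq\alpha^{1-d}-\frac19.\qedhere\]
\end{proof}

\subsection{The final bound}

Iterating Proposition~\ref{step} gives the following explicit result.

\begin{theorem}
\label{final}
Let $d\geq2$, $0<\alpha\leq1$ and $N\geq d^{\,\exp(12\alpha^{1-d})}$. Then every $A\subseteq[N]$ with $|A|\geq\alpha N$ contains a non-trivial $d$-configuration.
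\end{theorem}

\begin{proof}
Put $u:=\alpha^{1-d}\geq1$, $m:=\lfloor9u\rfloor$ and $L:=\lceil52d\alpha^{-d}\rceil$. Then $L\leq53du^2\leq d^{7u}$. Since $7u\leq e^{2u}$ and $3^m\leq e^{10u}$, our hypothesis implies that $N\geq L^{3^m}$.

Suppose that $A$ has no non-trivial $d$-configuration. Apply Proposition~\ref{step} $m$ times, with the lengths $L^{3^{m-1}},\dots,L^3,L$ in turn. After each step, restrict the set to the progression $P$ just found and identify $P$ affinely with $\{1,\dots,|P|\}$. By~\eqref{midpoints} this creates no non-trivial configuration, and the density stays at least $\alpha$, so every application is valid. The last density $\beta$ satisfies $\beta^{1-d}\leq u-m/9<1$. This is impossible because $\beta\leq1$.
\end{proof}

The double logarithm of the threshold in Theorem~\ref{final} is
$$12\alpha^{1-d}+\log\log d\leq(12+d)\alpha^{1-d}\leq(2/\alpha)^{d(d+1)-1}.$$
Hence Theorem~\ref{main} holds with $C=2$, and its proof is complete.

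\section{The application to sum-free subsets}
\label{sumfree}

We keep the plan of Sudakov, Szemer\'edi and Vu~\cite{SSV}, which is also explained in~\cite{Sanders}. One looks for a configuration among the elements of a set $X$ whose doubles lie outside $X$, and one repeats this on a growing sequence of sets $X$. The implementation in~\cite{SSV}, on which~\cite{Dousse} relies, uses the Balog--Szemer\'edi--Gowers theorem and Freiman's theorem to reach a dense subset of an interval. Shao~\cite{Shao} replaced the second of these by Ruzsa's embedding lemma. The next two lemmas make all three tools unnecessary.

Let $X$ be a finite non-empty set of positive integers, and let
$$E:=\{x\in X:2x\notin X\}.$$
This set contains the largest element of $X$. When it is small, a greedy selection in the spirit of~\cite{Choi,Ruzsa} is enough.

\begin{lemma}
\label{smallE}
Every $Y\subseteq X$ has a subset of size at least $|Y|/|E|$ that is sum-free with respect to $X$.
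\end{lemma}

\begin{proof}
Send each $w\in X$ to the first of $w,2w,4w,\dots$ that lies in $E$. Two elements with the same image differ by a factor that is a power of $2$. Hence $|X\cap[x,2x)|\leq|E|$ for every $x>0$.

Select the largest element $x$ of $Y$, delete from $Y$ both $x$ and all $y<x$ with $x+y\in X$, and repeat until $Y$ is exhausted. The selected elements are sum-free with respect to $X$. Each round deletes at most $|E|$ elements, since $x$ and these sums $x+y$ are distinct members of $X\cap[x,2x)$.
\end{proof}

When $E$ is large, we map it into an interval by a random dilation, a device familiar from~\cite{Erdos} and from Ruzsa's embedding lemma. We do not ask for a Freiman isomorphism. The sums need only stay out of $X$, and this requires no additive structure.

\begin{lemma}
\label{largeE}
Let $T\subseteq E$ and $N:=12|X|$. There are a set $T'\subseteq T$ with $|T'|\geq|T|/2$ and an injection $\psi:T'\to[N]$ such that, for all $x,y,z\in T'$,
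$$\psi(x)+\psi(y)=2\psi(z)\quad\Longrightarrow\quad x+y\notin X.$$
\end{lemma}

\begin{proof}
Pick $\theta\in[0,1)$ uniformly at random. Let $T'$ be the set of $z\in T$ such that
$$\|(w-z)\theta\|\geq\frac1N\ \text{ for all }w\in X\setminus\{z\},\qquad\|(w-2z)\theta\|\geq\frac2N\ \text{ for all }w\in X.$$
All the integers multiplying $\theta$ here are non-zero, because $2z\notin X$. A given $z\in T$ is therefore rejected with probability at most $(2+4)|X|/N=1/2$, and we can fix $\theta$ with $|T'|\geq|T|/2$.

Define $\psi(z):=1+\lfloor N\{z\theta\}\rfloor$, where $\{\cdot\}$ denotes the fractional part. The first condition makes $\psi$ injective on $T'$. If $\psi(x)+\psi(y)=2\psi(z)$, then $\|(x+y-2z)\theta\|<2/N$, and the second condition shows that $x+y\notin X$.
\end{proof}

For an integer $h\geq2$, let $G(h):=\bigl\lceil h^{\exp(12(96h)^{h-1})}\bigr\rceil$. This is the threshold of Theorem~\ref{final} for $d=h$ and $\alpha=1/(96h)$, rounded up.

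\begin{proposition}
\label{layer}
Suppose that $|X|\geq G(h)$, and that $Y\subseteq X$ satisfies $|X\setminus Y|\leq|X|/(4h)$. Then $Y$ has a subset of size $h$ that is sum-free with respect to $X$.
\end{proposition}

\begin{proof}
If $|E|\leq|X|/(2h)$, then Lemma~\ref{smallE} gives the result, since $|Y|\geq|X|/2$. Otherwise $T:=E\cap Y$ has at least $|X|/(4h)$ elements, and the set $\psi(T')$ of Lemma~\ref{largeE} has density at least $1/(96h)$ in $[N]$. By Theorem~\ref{final} there are distinct $x_1,\dots,x_h\in T'$ such that every $(\psi(x_i)+\psi(x_j))/2$ lies in $\psi(T')$. Then no sum $x_i+x_j$ lies in $X$.
\end{proof}

Applying this on many scales gives a stronger form of~\eqref{doussephi}.

\begin{theorem}
\label{phi}
There is an absolute constant $c>0$ such that, for all large $n$,
$$\phi(n)\geq c\,\log n\,\frac{\log^{(3)}n}{(\log^{(4)}n)^2}.$$
\end{theorem}

\begin{proof}
Let $A$ be a set of $n$ integers. After replacing $A$ by $-A$ if necessary, at least $(n-1)/2$ of its elements are positive. Sums of these are positive too, so we may discard the other elements.

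Put $h:=\lfloor\log^{(3)}n/(2\log^{(4)}n)\rfloor$ and $K:=4h^2+1$. We have
$$\log^{(3)}G(h)=(1+o(1))\,h\log h=\bigl(\tfrac12+o(1)\bigr)\log^{(3)}n,$$
so $G(h)\leq\sqrt n$ for large $n$. Let $J$ be the largest integer with $G(h)K^J\leq|A|$. Then $J+1\geq c'\log n/\log h$ for an absolute constant $c'>0$. For $0\leq j\leq J$, let $X_j$ consist of the $G(h)K^j$ largest elements of $A$.

We choose sets $Z_j\subseteq X_j$ of size $h$ for $j=0,\dots,J$ in turn. For $s,y\in A$, say that $s$ \emph{blocks} $y$ if $y=s$ or $s+y\in A$. An element $s\in X_i$ blocks at most $|X_i|$ elements, because $s$ and all the sums $s+y\in A$ are distinct members of $X_i$. Let $Y_j$ be the set of elements of $X_j$ that are not blocked by any element of $Z_0\cup\dots\cup Z_{j-1}$. Then
$$|X_j\setminus Y_j|\leq h\sum_{i<j}|X_i|\leq\frac{h|X_j|}{K-1}=\frac{|X_j|}{4h}.$$
Proposition~\ref{layer} gives a set $Z_j\subseteq Y_j$ of size $h$ that is sum-free with respect to $X_j$. It is also sum-free with respect to $A$, as the elements of $A\setminus X_j$ are smaller than those of $Z_j$.

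By the definition of $Y_j$, the sets $Z_j$ are disjoint, and no sum of elements from two different ones lies in $A$. Their union is therefore sum-free with respect to $A$. It has $h(J+1)\geq c'h\log n/\log h$ elements, which gives the stated bound.
\end{proof}

\section{Conclusion}

Roth's proof extends from three-term progressions to $d$-configurations at the cost of one greedy induction, Corollary~\ref{large}. For fixed $d\geq2$ it shows that subsets of $[N]$ with no non-trivial $d$-configuration have density $O((\log\log N)^{-1/(d-1)})$. This improves on~\cite{Dousse}, but it remains weaker than the bounds of~\cite{Shao,Beker,Zhi}.

Section~\ref{sumfree} uses Theorem~\ref{final} only through the value of $G(h)$. Any threshold for $h$-configurations at density $1/(96h)$ can take its place, and gives $\phi(n)\geq c\,(h/\log h)\log n$ for large $n$ whenever that threshold is at most $\sqrt n$. In particular, the same elementary reduction leads from Beker's bound for configurations to the known estimate $\phi(n)\geq(\log n)^{1+c}$. It would be interesting to find a comparably short proof of a configuration bound of that strength.

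\end{document}
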